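\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\title{A Short Analysis for Hitting Axis-Parallel Segments\\ with Weighted Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given weighted points and a family of horizontal and vertical segments in the plane, we
seek a lightest subset of the points that meets every segment. Raman, Sarkar and Yadav
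showed that a two-phase LP-rounding algorithm is a $(1+2/e)$-approximation for this
problem. By a separate argument, they obtained the factor $1+1/(e-1)$ for unit weights.

We give a simpler proof of their main theorem. The analysis of the second phase reduces to
a geometric series and the fact that any $N$ consecutive integers include a multiple of
$N$. The proof also gives more: the factor $1+1/(e-1)$ holds for all non-negative weights.
\end{abstract}

\section{Introduction}
A \emph{hitting set} for a family $\cS$ of subsets of a finite set $P$ is a subset of $P$
that meets every member of $\cS$. The Hitting Set problem asks for a smallest one or, when
the elements have weights, a lightest one. In general only logarithmic approximation
factors are available. For geometric families one can often do better, either by rounding
an LP with the help of $\epsilon$-nets~\cite{BG95,ERS05} or, without weights, by local
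search~\cite{MR10}. This paper concerns the following geometric case.

\begin{tcolorbox}[colback=black!2!white, colframe=black!70!white,
title=\textbf{Weighted Hitting Set for Axis-Parallel Segments}]
\textbf{Input:} A finite set $P\subset\mathbb{R}^2$, weights $w(p)\ge0$ for $p\in P$, and
finite families $\cH$ of horizontal segments and $\cV$ of vertical segments. Every member
of $\cS=\cH\cup\cV$ contains a point of $P$.

\smallskip
\textbf{Goal:} Among the sets $Q\subseteq P$ that meet every member of $\cS$, minimize
$w(Q)=\sum_{p\in Q}w(p)$.
\end{tcolorbox}

Either orientation on its own can be solved exactly, and the union of the two solutions is
a $2$-approximation. Raman, Sarkar and Yadav~\cite{RSY26} were the first to improve on
this. They round the natural LP so as to hit the horizontal segments, and then add a
lightest set that hits the remaining vertical ones. Their main
theorem~\cite[Theorem~1.1]{RSY26} is that this is a randomized $(1+2/e)$-approximation.

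\subsection{Our Contributions}
We keep the algorithm of~\cite{RSY26} and replace its analysis by a shorter one, which also
has a better constant (Table~\ref{table:results}). We write $\OPT$ for the optimal weight
and $\LP$ for the value of the natural relaxation.

\begin{table}[h!]
\centering
\begin{tabular}{|l|l|l|}
\hline
Problem & This paper & Raman, Sarkar and Yadav~\cite{RSY26} \\
\hline\hline
Weighted   & $1+1/(e-1)\approx1.582$ & $1+2/e\approx1.736$ \\
Unweighted & $1+1/(e-1)$, as a special case & $1+1/(e-1)$, by a separate proof \\
\hline
\end{tabular}
\caption{Approximation factors proved for the two-phase algorithm.}
\label{table:results}
\end{table}

\begin{restatable}[Weighted]{theorem}{MainResult}
\label{thm:wt}
Weighted Hitting Set for axis-parallel segments has a randomized polynomial-time algorithm
that always returns a hitting set, and whose output has expected weight at most
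\[
\Bigl(1+\frac1{e-1}\Bigr)\LP\;\le\;\Bigl(1+\frac2e\Bigr)\OPT .
\]
\end{restatable}

The difficulty lies in bounding the cost of the second phase. The proof
in~\cite[Section~2.1 and Appendix~A]{RSY26} splits each vertical line into blocks of
unselected points and charges each block to the LP by total unimodularity. It then proves
tail bounds for the LP mass of a block on the two sides of a point, shows that stochastic
dominance is preserved by independent sums, and evaluates the tail of a Gamma distribution.

We replace these four steps by one explicit solution. Cut the LP mass on a line into equal
pieces and mark the pieces independently, so that every point with a marked piece is
already selected. After each mark, pick a point at every full unit of mass until the next
mark is reached. This hits all remaining segments. The rule treats all pieces alike, so it
picks each point with probability at most $e^{-1}+e^{-2}+\cdots$ times its LP value.

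\subsection{Related Work}
\noindent{\bf Segments:}
Fekete et al.~\cite{FHMPP18} showed that hitting axis-parallel segments is APX-hard. The
closest work to ours is~\cite{RSY26}. The algorithm and Lemma~\ref{lem:ph1} below are taken
from there, and are written with integers in place of real shifts. The series
$\sum_{k\ge1}e^{-k}$ also appears there, in the unweighted analysis, which pays once for
each full unit of mass in a block~\cite[Section~2.2]{RSY26}. That argument bounds only the
\emph{number} of added points. Our new step is to measure the units from independent marks
instead of from the ends of blocks, which gives a bound for each individual point.

\smallskip\noindent{\bf Rounding along a line:}
The first phase is systematic sampling, which goes back to Madow~\cite{Madow49}. Our marks
are a discrete form of the standard device of Poissonization. Randomly spaced points along
the cumulative LP mass were used for joint replenishment with deadlines by Nonner and
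Souza~\cite{NS09} and by Bienkowski et al.~\cite{BBC15}.

\smallskip\noindent{\bf Stabbing by lines:}
The constant $e/(e-1)=1+1/(e-1)$ also arises in a different problem, that of stabbing
horizontal segments by axis-parallel lines. Kovaleva and Spieksma~\cite{KS06} obtained it
by threshold rounding, and Elbassioni, Gajjala and Ray~\cite{EGR26} recently gave a
matching hardness result.

\paragraph{Organization.}
Section~\ref{sec:alg} describes the algorithm and contains the whole proof of
Theorem~\ref{thm:wt}. The only outside result it uses is that linear programs can be solved
in polynomial time. Section~\ref{sec:conclusion} discusses tightness and derandomization.

\section{LP-rounding Algorithm}
\label{sec:alg}
Compute a rational optimal solution $x$ of the relaxation
\[
\LP=\min\Bigl\{\,\sum_{p\in P}w(p)x_p\;:\;
\sum_{p\in P\cap s}x_p\ge1\ \text{ for all }s\in\cS,\quad x\in[0,1]^P\Bigr\}\le\OPT ,
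\]
and let $N$ be the least common denominator of its coordinates.

A \emph{line} will mean a horizontal or vertical line through a point of $P$. Separately on
each line, go through the points of $P$ in order and hand out the integers $0,1,2,\dots$,
giving the next $Nx_p$ of them to $p$. We call these the \emph{tickets} owned by $p$ on that
line. The points of a segment are consecutive along its line, so the LP constraints say:
\begin{equation}
\label{eq:run}
\text{the points of each segment together own at least $N$ consecutive tickets on its line.}
\end{equation}

\medskip\noindent{\bf Algorithm:}
\begin{description}
\item[Phase I.] For each horizontal line, independently choose a uniformly random residue
modulo $N$, and select the points that own a ticket with this residue on that line. Let $R$
be the set of all selected points.
\item[Phase II.] For each vertical line $\ell$, compute a lightest set
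$Q_\ell\subseteq P\cap\ell$ that hits every vertical segment on $\ell$ missed by $R$.
Return $R\cup\bigcup_\ell Q_\ell$.
\end{description}

Both phases take polynomial time. In Phase~I, $N$ has polynomially many bits, and we store
only the first and last ticket of each point. Phase~II is the usual dynamic program for
hitting intervals.\footnote{Number the points on $\ell$ as $1,\dots,r$ and add sentinels
$0$ and $r+1$ of weight zero. For $i<j$, draw an arc from $i$ to $j$ of length $w(j)$,
unless some missed segment has all its points of $P$ strictly between $i$ and $j$. The
feasible sets are exactly the sets of inner vertices of paths from $0$ to $r+1$, so a
shortest path gives $Q_\ell$.}

\begin{lemma}
\label{lem:ph1}
The set $R$ hits every horizontal segment, and $\Prb[p\in R]=x_p$ for every $p\in P$. The
points of any one vertical line are selected independently.
\end{lemma}
\begin{proof}
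By~\eqref{eq:run}, the tickets of a horizontal segment cover all $N$ residues. The
$Nx_p\le N$ consecutive tickets of $p$ cover exactly $Nx_p$ residues. Distinct points of a
vertical line lie on distinct horizontal lines, whose residues are independent.
\end{proof}

\subsection{Weighted Hitting Set}
\label{sec:weighted}
Since Phase~II is optimal, it is enough to exhibit one cheap set that it could have chosen.
This set is needed only in the analysis.

\begin{lemma}
\label{lem:ph2}
Every vertical line $\ell$ satisfies
$\displaystyle \Ex[w(Q_\ell)]\le\frac1{e-1}\sum_{p\in P\cap\ell}w(p)x_p$.
\end{lemma}
\begin{proof}
The weight $w(Q_\ell)$ depends only on $R\cap\ell$, so we may generate $R\cap\ell$ in any
way that gives it the distribution in Lemma~\ref{lem:ph1}. \emph{Mark} each
$j\in\mathbb{Z}$, whether or not it is a ticket on $\ell$, independently with probability
$1/N$. By the union bound, a point $p\in P\cap\ell$ owns a marked ticket with probability
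$q_p\le x_p$. If it does, put $p$ in $R$. If it does not, put $p$ in $R$ with probability
$(x_p-q_p)/(1-q_p)$, using a fresh coin. Then $\Prb[p\in R]=x_p$, and these events are
independent because different points own different tickets.

For $j\in\mathbb{Z}$, let $d(j)$ be the least $d\ge0$ such that $j-d$ is marked. With
probability one this exists for all $j$. Define
\[
T=\bigl\{\,p\in P\cap\ell\;:\;p\text{ owns a ticket $j$ with }d(j)\in\{N,2N,3N,\dots\}\bigr\}.
\]
If $R$ misses a vertical segment on $\ell$, then by~\eqref{eq:run} the points of this
segment own $N$ consecutive unmarked tickets. On these tickets $d$ takes $N$ consecutive
positive values, one of which is a multiple of $N$. So $T$ hits every such segment, and
therefore $w(Q_\ell)\le w(T)$.

Finally, $d(j)=kN$ means that $j-kN$ is marked and the next $kN$ integers are not. Summing
over $k\ge1$ and over the $Nx_p$ tickets of $p$ gives
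\[
\Prb[p\in T]\;\le\;Nx_p\sum_{k\ge1}\frac1N\Bigl(1-\frac1N\Bigr)^{kN}
\;\le\;x_p\sum_{k\ge1}e^{-k}\;=\;\frac{x_p}{e-1}.
\]
Multiplying by $w(p)$ and summing over $p\in P\cap\ell$ proves the lemma.
\end{proof}

\MainResult*
\begin{proof}
The set $R$ hits all horizontal segments, and the sets $Q_\ell$ hit the vertical segments
that $R$ misses. Lemma~\ref{lem:ph1} gives $\Ex[w(R)]=\LP$. Each point lies on exactly one
vertical line, so Lemma~\ref{lem:ph2} gives $\sum_\ell\Ex[w(Q_\ell)]\le\LP/(e-1)$. The
inequality in the statement follows from $\LP\le\OPT$ and $1/(e-1)<2/e$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
Theorem~\ref{thm:wt} contains both the weighted and the unweighted theorem of Raman, Sarkar
and Yadav~\cite[Theorems~1.1 and~1.2]{RSY26}. The algorithm is the same as theirs, with
their shift $U\in[0,1)$ corresponding to our residue $\lfloor NU\rfloor$, so two further
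results of their paper apply to it. Their derandomization~\cite[Appendix~C]{RSY26} returns a
solution whose weight is at most the expectation, and hence is a deterministic
$(1+1/(e-1))$-approximation for arbitrary weights. They also give unit-weight instances,
with optimal LP solutions, on which the ratio of the randomized algorithm tends to
$1+1/(e-1)$~\cite[Appendix~B]{RSY26}. Thus the constant in Lemma~\ref{lem:ph2} cannot be
lowered, and weights do not change the worst-case ratio of this rounding.

Together with the example in~\cite[Section~3]{RSY26}, Theorem~\ref{thm:wt} places the
integrality gap of the weighted LP between $5/4$ and $e/(e-1)$. We do not know its exact
value.

\end{document}
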